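# Valid Covariance Functions of Water Distance in Seas with Islands and Headlands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marine variables are correlated through the water and not across land. Since the 1990s this has been modeled by inserting the length of the shortest route through water into a standard covariance function, without knowing when the result is positive definite. In this study we settle the question for the classical covariance families of Table 1 and all polygonal coastlines. A single island invalidates every strictly decreasing function, hence every Matérn model at every range. More precisely, we attach to the sea a finite union of intervals, its tie distances. A smooth function agrees with a valid covariance outside a small neighborhood of the origin if and only if it is constant on each of these intervals. The longest range of a covariance that decreases strictly to zero is exactly half the length of the shortest loop around an island. The obstruction persists for islands of arbitrary shape whose convex hull is surrounded by water. In a non-convex sea without islands, the Matérn model is valid exactly when its smoothness is at most 1/2. In three or more dimensions, a non-convex polyhedral domain admits no nonconstant continuous covariance function of water distance at all.

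**Keywords:** Water distance; Physical barriers; Positive definite functions; Matérn covariance; Kriging; Negative type.

## 1 Introduction

Maps of sea temperature, water quality and species abundance support decisions on the protection of coastal ecosystems. Their uncertainty is assessed by kriging or by simulation, and both require a positive definite covariance function. In a sea the covariance should also respect the coastline, because two sites on opposite shores of an island may be close on the map and far apart for the water.

The most direct proposal is to keep a classical covariance function and to measure distance along the shortest route through water. It goes back to Little et al. (1997) and Rathbun (1998), and it has been used in estuarine monitoring (Murphy et al., 2015). Curriero (2006) showed that a non-Euclidean distance can destroy positive definiteness, and Ver Hoef (2018) discussed the negative prediction variances that follow. These warnings leave open which seas admit which models, and whether a shorter range or a rougher covariance restores validity.

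A substantial literature avoids the question by changing the model. Bakka et al. (2019) use a stochastic partial differential equation with barriers, and Gilbert and Datta (2024) use a visibility graph. Marchesin, Menafoglio and Secchi (2026), whose work is our starting point, replace the northern Tyrrhenian Sea by a directed network and obtain the covariance as a weighted sum over paths. Bolin et al. (2026) construct Gaussian fields on general directed metric graphs. These constructions give up the simplicity of a single function of distance, and it has not been known whether this loss is necessary.

Some positive results are available. Completely monotone functions of the shortest-path distance are valid on networks glued together from trees and cycles (Anderes et al., 2020). The exponential model is valid on simply connected chains of convex regions that touch at single points (Gilbert and Datta, 2024). The theorem of Chalopin et al. (2015), that Busemann surfaces embed isometrically in $L_1$, implies its validity on every simple polygon. On networks a single cycle is harmless, which might suggest that a single island is harmless too.

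The closest negative results concern spaces with translation symmetry. Venet (2019) proved that no positive power of the distance is a variogram on a flat cylinder. Zhou (2026) obtained the same conclusion on flat tori from the Fourier coefficients generated by the cut locus. We borrow from them the idea of testing a kernel with rapid oscillations across the set where shortest routes switch. A sea has no translation symmetry, and its shortest routes bend around the coast, so the test functions and the estimates must be different.

In this work we show that one island rules out every strictly decreasing covariance function of water distance. We identify the distances at which the obstruction acts, and we prove by construction that, for smooth profiles away from the origin, there is no other obstruction. We then show that a headland limits the smoothness of the field in the plane, and excludes every nonconstant model once depth is included.

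Section 2 introduces the domains and their tie distances. Section 3 states the main results, and Section 4 draws their consequences for kriging. Section 5 discusses what remains open. All proofs are given in the Appendix.

## 2 Representing a barrier-constrained spatial domain

### 2.1 Water distance

Let $D\subset\mathbb R^n$ be open and connected. The *water distance* $d(x,y)$ is the infimum of the lengths of the routes in $D$ from $x$ to $y$. A continuous function $C:[0,\infty)\to\mathbb R$ is *valid* on $D$ if

$$\sum_{i,j}c_ic_j\,C\big(d(x_i,x_j)\big)\ge0$$

for all finite families of sites $x_i\in D$ and real weights $c_i$. We call $C$ constant if it is constant on the distances attained in $D$.

A nugget effect adds no generality. Replacing each site by $k$ nearby sites with weights $c_i/k$, and letting $k\to\infty$, shows that the continuous part of a valid model is itself valid.

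### 2.2 Polygonal seas

A *polygonal sea* is a bounded connected open set $D\subset\mathbb R^2$ whose boundary consists of finitely many disjoint simple polygons. Its *islands* are the bounded components of its complement. Two points *see* each other if the segment joining them lies in $\overline D$.

We use the following standard facts. The distance $d$ extends to $\overline D$, and $|x-y|\le d(x,y)\le M|x-y|$ for a constant $M$. Shortest routes exist in $\overline D$, and they are polygonal and bend only at vertices of the coast. The space $\overline D$ is locally CAT(0), so two distinct shortest routes with the same endpoints are never homotopic (Bridson and Haefliger, 1999, Chapter II.4).

For vertices $p,q$, put

$$L_{pq}(x,y)=|x-p|+d(p,q)+|q-y| .$$

If $x$ and $y$ do not see each other, $d(x,y)$ is the minimum of $L_{pq}(x,y)$ over the vertices $p$ seen by $x$ and $q$ seen by $y$. We denote by $\ell$ the length of the shortest non-contractible loop in $\overline D$, with $\ell=\infty$ if there are no islands.

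### 2.3 Tie distances

A point of $D$ is *generic* if it lies on no line through two vertices. The set of vertices that a point sees is locally constant near a generic point, because visibility regions are bounded by such lines.

A pair of generic points $(x_0,y_0)$ is a *tie* if there are vertices $p_1\ne p_2$ seen by $x_0$, and $q_1\ne q_2$ seen by $y_0$, such that

$$L_{p_1q_1}(x_0,y_0)=L_{p_2q_2}(x_0,y_0),\qquad d=\min(L_{p_1q_1},L_{p_2q_2})\ \text{ near }(x_0,y_0).$$

Thus two equally short routes compete, and they differ at both ends. The set $\mathcal T$ of *tie distances* consists of the values $d(x_0,y_0)$ at all ties. It depends only on the coastline.

**Proposition 1.** *The set $\mathcal T$ is a finite union of open intervals, and it is empty if $D$ has no islands. Otherwise, for some $\varepsilon>0$,*

$$(\ell/2,\ \ell/2+\varepsilon)\subset\mathcal T\subset(\ell/2,\infty).$$

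## 3 Valid covariance functions of water distance

### 3.1 Seas with islands

The following theorem is our main result.

**Theorem 1.** *Let $D$ be a polygonal sea.*

*(i) Every valid function is constant on each interval of $\mathcal T$. In particular, if $D$ has an island, no strictly decreasing function is valid.*

*(ii) Let $f$ be smooth on $(0,\infty)$, and let $R\in(0,\infty)$ satisfy $R\le\ell/2$. There is a valid function equal to $f$ on $[R,\infty)$ if and only if $f'=0$ on $\mathcal T$.*

*(iii) Let $R\in(0,\infty)$. There is a valid function that is strictly decreasing on $[0,R]$ and zero on $[R,\infty)$ if and only if $R\le\ell/2$.*

Part (i) assumes nothing about $C$ beyond continuity. In part (ii) the radius $R$ is arbitrarily small, so the theorem describes all smooth shapes that a covariance can have at positive distances.

The mechanism is as follows. Near a tie, $d$ has a crease along a set of the form $u(x)=v(y)$. Consider two averages of the field, one near $x_0$ and one near $y_0$, that oscillate at frequency $\lambda$ across the level curves of $u$ and $v$. The crease gives them a covariance of order $C'(d)\lambda^{-2}$. Their variances are smaller than this on average over $\lambda$, because a locally isotropic planar field must spread its variance over all directions. On a network there are no other directions, which explains why a cycle behaves so differently.

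The obstruction does not depend on the coast being polygonal.

**Theorem 2.** *Let $D$ be any planar domain, and let $K\subset\mathbb R^2\setminus D$ be compact and connected, with more than one point. Let $H$ be the convex hull of $K$ and $P$ its perimeter. Suppose that $D$ contains all points outside $H$ within some fixed distance of $H$. Then there is $\varepsilon>0$ such that every valid function is constant on $[P/2,P/2+\varepsilon]$.*

The island may be smooth or fractal, and nothing is assumed about the rest of the coast. A segment is regarded as having two sides, so that its perimeter is twice its length.

### 3.2 Seas without islands

**Theorem 3.** *Let $D$ be a polygonal sea.*

*(i) If $D$ has no islands, every completely monotone function that is continuous at $0$ is valid.*

*(ii) If $D$ is not convex, every valid function with $C(0)-C(t)=o(t)$ as $t\to0$ is constant.*

Part (i) is known through Chalopin et al. (2015). We include a short proof because its formula is needed for Theorem 1. Part (ii) shows that the exponential model is as smooth as a model can be. It comes from a weaker singularity of $d$, at the edge of the shadow cast by a headland.

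### 3.3 Depth and time

A *polyhedral domain* in $\mathbb R^n$ is a connected set which is the interior of a finite union of closed convex $n$-dimensional polytopes.

**Theorem 4.** *A polyhedral domain in $\mathbb R^n$, $n\ge3$, admits a nonconstant valid function if and only if it is convex.*

Here even compactly supported models are excluded. The theorem applies to the prism over a non-convex polygonal sea. Hence no nonconstant continuous function of $\{d(x,y)^2+c^2(t-t')^2\}^{1/2}$, with $c>0$, is a covariance, whether $t$ denotes depth or time.

## 4 Consequences for kriging

The Matérn function with smoothness $\nu$ is strictly decreasing. It is completely monotone for $\nu\le1/2$, and it satisfies $C(0)-C(t)=o(t)$ for $\nu>1/2$. The powered exponential and generalized Cauchy functions with exponent $\alpha$ behave in the same way, with threshold $\alpha=1$. By Schoenberg's theorem, $d^\alpha$ is a variogram exactly when $e^{-sd^\alpha}$ is positive definite for all $s>0$. Theorems 1, 3 and 4 therefore give Table 1, in which no entry depends on the range parameter.

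**Table 1.** Parameters for which the classical models are valid with water distance.

| Domain | Matérn | Powered exponential, Cauchy, power variogram |
|---|---|---|
| Convex | $\nu>0$ | $0<\alpha\le2$ |
| Non-convex polygonal sea without islands | $0<\nu\le1/2$ | $0<\alpha\le1$ |
| Polygonal sea with an island | none | none |
| Non-convex polyhedral domain, $n\ge3$ | none | none |

The spherical and linear-with-sill models are invalid whenever their range exceeds $\ell/2$. For example, one square island of side 10 km limits their range to at most 20 km, however large the sea. In any polygonal rendering of the Tyrrhenian Sea with at least one island, the exponential function of water distance is invalid. The path-sum covariance of Marchesin et al. (2026) is not a function of water distance and is not affected.

The next result describes what is seen on a finite set of stations.

**Proposition 2.** *Let $D$ be a polygonal sea, and let $\Sigma_N$ be the matrix $C(d(x_i,x_j))$ of $N$ stations.*

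*(i) If $C$ is not valid and the stations become uniformly distributed as $N\to\infty$, then $\lambda_{\min}(\Sigma_N)\le-cN$ for some $c>0$ and all large $N$.*

*(ii) There are $\delta,\theta_0>0$, depending only on $D$, such that for $C(t)=e^{-t/\theta}$ with $\theta\le\theta_0$, and for any stations, $\lambda_{\min}(\Sigma_N)\ge-Ne^{-\delta/(2\theta)}$.*

Thus no fixed nugget repairs an invalid model as sampling becomes dense. At short ranges, however, the defect is exponentially small and can go unnoticed in a survey.

## 5 Conclusions and discussion

This work determines when the classical families in Table 1 can be combined with water distance in a polygonal domain. In the presence of an island, a covariance that keeps decaying over long distances cannot be a function of that distance. Constructions based on paths, graphs or differential equations therefore address a real impossibility.

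The planar results extend to a uniform current $w$ with $|w|<1$. A swimmer of unit speed covers a displacement $z$ in time $[\{(1-|w|^2)|z|^2+(w\cdot z)^2\}^{1/2}-w\cdot z]/(1-|w|^2)$. The linear term cancels on a round trip, so half the round-trip time is the water distance of a linear image of the sea.

Three questions remain open. We have not characterized the admissible behavior of $C$ near the origin, and the functions constructed for Theorem 1 are rough there. Theorems 3(ii) and 4 use a corner of the coast, and their thresholds may differ for smooth coasts. Finally, we do not treat currents that vary in space.

## References

- Anderes, E., Møller, J. and Rasmussen, J. G. (2020). Isotropic covariance functions on graphs and their edges. *Ann. Statist.* 48, 2478–2503.
- Bakka, H., Vanhatalo, J., Illian, J. B., Simpson, D. and Rue, H. (2019). Non-stationary Gaussian models with physical barriers. *Spatial Statistics* 29, 268–288.
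- Bolin, D., Simas, A. B., Karlsson Strandh, E. and Wallin, J. (2026). Gaussian processes on directed metric graphs. arXiv:2609.01435.
- Bridson, M. R. and Haefliger, A. (1999). *Metric Spaces of Non-Positive Curvature*. Springer.
- Chalopin, J., Chepoi, V. and Naves, G. (2015). Isometric embedding of Busemann surfaces into $L_1$. *Discrete Comput. Geom.* 53. arXiv:1308.3181.
- Curriero, F. C. (2006). On the use of non-Euclidean distance measures in geostatistics. *Math. Geol.* 38, 907–926.
- Gilbert, B. and Datta, A. (2024). Visibility graph-based covariance functions for scalable spatial analysis in non-convex partially Euclidean domains. *Biometrics* 80. arXiv:2307.11941.
- Little, L. S., Edwards, D. and Porter, D. E. (1997). Kriging in estuaries: as the crow flies, or as the fish swims? *J. Exp. Mar. Biol. Ecol.* 213, 1–11.
- Marchesin, L., Menafoglio, A. and Secchi, P. (2026). A convolution process for sea surface temperature hot-spot identification in the Mediterranean Sea. arXiv:2605.04921.
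- Murphy, R. R., Perlman, E., Ball, W. P. and Curriero, F. C. (2015). Water-distance-based kriging in Chesapeake Bay. *J. Hydrol. Eng.* 20(9).
- Rathbun, S. L. (1998). Spatial modelling in irregularly shaped regions: kriging estuaries. *Environmetrics* 9, 109–129.
- Rudin, W. (1970). An extension theorem for positive-definite functions. *Duke Math. J.* 37, 49–53.
- Venet, N. (2019). Nonexistence of fractional Brownian fields indexed by cylinders. *Electron. J. Probab.* 24. arXiv:1612.05983.
- Ver Hoef, J. M. (2018). Kriging models for linear networks and non-Euclidean distances: cautions and solutions. *Methods Ecol. Evol.* 9, 1600–1613.
- Zhou, Y. (2026). Distance energies and negative type of flat tori. arXiv:2609.05622.

## Appendix A. Proofs of the results

We write $K_1\succeq K_2$ if the kernel $K_1-K_2$ is positive semidefinite. For continuous complex functions with compact support in $D$, put

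$$Q(f,g)=\iint C(d(x,y))f(x)\overline{g(y)}\,dx\,dy .$$

If $C$ is valid, then $Q$ is a nonnegative Hermitian form, so

$$2|Q(f,g)|\le Q(f,f)+Q(g,g). \tag{A1}$$

### A.1 Tie distances

**Proof of Proposition 1.** At a tie, write $L_i=L_{p_iq_i}$. Then

$$d(x,y)=\min(L_1,L_2)=a(x)+b(y)-|u(x)-v(y)|,\qquad u(x_0)=v(y_0), \tag{A2}$$

where, up to additive constants,

$$a,u=\tfrac12\big(|x-p_1|\pm|x-p_2|\big),\qquad b,v=\tfrac12\big(|y-q_2|\pm|y-q_1|\big).$$

Since $x_0$ and $y_0$ are generic, $(u,a)$ and $(v,b)$ are smooth local coordinates. Sliding $x_0$ along its level curve of $u$ gives further ties and changes $d$, so $\mathcal T$ is open. It is semialgebraic by the Tarski–Seidenberg theorem, hence a finite union of open intervals. The two shortest routes at a tie form a non-contractible loop, so $2d(x_0,y_0)\ge\ell$. As $\mathcal T$ is open, it lies in $(\ell/2,\infty)$, and it is empty if $\ell=\infty$.

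Now let $\ell<\infty$. A shortest non-contractible loop is a closed polygon that bends only at vertices. Choose points $x_0,y_0$ that divide it into halves $\gamma_1,\gamma_2$ of equal length. Excluding finitely many choices, we may assume that each of $x_0,y_0$ lies on exactly one line through two vertices.

We have $d(x_0,y_0)=\ell/2$, since a shorter route would form a shorter non-contractible loop with $\gamma_1$ or $\gamma_2$. Any two distinct shortest routes from $x_0$ to $y_0$ form a non-contractible loop of length $\ell$. This loop cannot be shortened at $x_0$, so the two routes leave $x_0$ in opposite directions. Hence $\gamma_1$ and $\gamma_2$ are the only shortest routes, and neither is straight.

Let $U,V\subset D$ be small open half-discs centered at $x_0,y_0$ and bounded by the two lines above. Their points are generic, so the set of visible vertices is constant on each. If they are small enough, no point of $U$ sees a point of $V$, and only pairs with $L_{pq}(x_0,y_0)=\ell/2$ contribute to $d$ on $U\times V$. For such a pair, $p$ lies on the first segment and $q$ on the last segment of the same $\gamma_i$.

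Such a pair exists for each $i$: the vertex nearest to $x_0$ on the first segment is seen from $U$, and similarly at $y_0$. By the triangle inequality, $L_{pq}$ does not increase when $p$ moves along the first segment away from $x_0$, or $q$ along the last segment away from $y_0$. So one pair $(p_i,q_i)$ suffices for each $i$, and (A2) holds on $U\times V$.

The point $x_0$ lies strictly between $p_1$ and $p_2$. The level curve of $u$ through $x_0$ therefore enters $U$, where $a>a(x_0)$. The same holds at $y_0$. Pairs on these two curves are ties, and their distances fill an interval $(\ell/2,\ell/2+\varepsilon)$. ∎

### A.2 The obstruction at a tie

We use Rudin's (1970) theorem: a continuous radial function $\varphi$ such that $\varphi(x-y)$ is positive definite on a ball agrees, on the differences of that ball, with a radial positive definite function on the whole space.

**Lemma A1.** *Let $C$ be valid on a planar domain. Let $u$ be of class $C^{1,1}$ near $x_0$, with $\nabla u(x_0)\ne0$. For every real Lipschitz function $\chi$ supported sufficiently near $x_0$, the functions $f_\lambda=\chi e^{i\lambda u}$ satisfy*

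$$\int_0^\infty\lambda\,Q(f_\lambda,f_\lambda)\,d\lambda<\infty .$$

*Proof.* The distance is Euclidean on a disc around $x_0$. By the theorems of Rudin and Bochner, there is a finite positive measure $F$ such that, for $f$ supported in this disc,

$$Q(f,f)=\int_{[0,\infty)} \mathbb E_k|\hat f(\xi)|^2\,F(dk).$$

Here $\mathbb E_k$ is the mean over the circle $|\xi|=k$. It suffices to bound $\mathbb E_k\int|\lambda|\,|\hat f_\lambda(\xi)|^2d\lambda$ uniformly in $k$.

After a rotation, the level curves $u=t$ are graphs $\gamma_t(s)=(s,g(s,t))$ of small slope, with $g\in C^{1,1}$. Then $\hat f_\lambda(\xi)=\int e^{i\lambda t}\mu_\xi(t)\,dt$, where

$$\mu_\xi(t)=\int e^{-i\xi\cdot\gamma_t(s)}\kappa(s,t)\,ds$$

and $\kappa=\chi\,|\partial_tg|$ is Lipschitz. For a real Lipschitz function $\beta$ supported in the patch,

$$\mathbb E_k\Big|\int e^{-i\xi\cdot\gamma_t(s)}\beta(s)\,ds\Big|^2=\iint J_0\big(k|\gamma_t(s)-\gamma_t(s')|\big)\beta(s)\beta(s')\,ds\,ds'=O\Big(\frac1{1+k}\Big).$$

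To see the last bound, fix $s$ and use $r=|\gamma_t(s)-\gamma_t(s')|$ as variable on each side of $s$. The derivative $dr/ds'$ equals $\pm(1+m\,\partial_sg)/\sqrt{1+m^2}$, where $m$ is the slope of the chord. It is Lipschitz and bounded away from zero. One integration by parts gives the bound, since $J_0$ has a bounded primitive.

Taking $\beta=\kappa$ gives $\mathbb E_k\|\mu_\xi\|_2^2=O(1/(1+k))$. The derivative $\mu_\xi'$ is a bounded term plus $-i\xi_2$ times an integral of the same form with $\beta=\kappa\,\partial_tg$. Hence $\mathbb E_k\|\mu_\xi'\|_2^2=O(1+k)$. By Plancherel and Cauchy–Schwarz,

$$\mathbb E_k\int|\lambda|\,|\hat f_\lambda(\xi)|^2d\lambda\le2\pi\,\mathbb E_k\big(\|\mu_\xi\|_2\|\mu_\xi'\|_2\big)=O(1).\qquad∎$$

**Lemma A2.** *Suppose that (A2) holds near a pair $(x_0,y_0)$ in a planar domain, where $(u,a)$ and $(v,b)$ are $C^{1,1}$ local coordinates. Then every valid $C$ is constant near $d(x_0,y_0)$.*

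*Proof.* Choose real smooth functions $\rho\not\equiv0$, $\sigma_1$ and $\sigma_2$, supported near $u(x_0)$, $a(x_0)$ and $b(y_0)$ respectively. Put

$$f_\lambda=\rho(u)\sigma_1(a)\,|\det D(u,a)|\,e^{i\lambda u},\qquad g_\lambda=\rho(v)\sigma_2(b)\,|\det D(v,b)|\,e^{i\lambda v}.$$

Changing variables gives

$$Q(f_\lambda,g_\lambda)=\int e^{i\lambda t}\,\Gamma(t)\,G(|t|)\,dt,\qquad G(s)=\int C(r)\,(\sigma_1*\sigma_2)(r+s)\,dr,$$

where $\Gamma$ is the autocorrelation of $\rho$. Both $\Gamma$ and $G$ are smooth, and $\Gamma$ is even with compact support. Integration by parts on each half-line gives

$$Q(f_\lambda,g_\lambda)=-2\Gamma(0)G'(0)\lambda^{-2}+O(\lambda^{-3}).$$

By (A1) and Lemma A1, $\int_0^\infty\lambda|Q(f_\lambda,g_\lambda)|\,d\lambda$ is finite. Therefore $G'(0)=\int C\,(\sigma_1*\sigma_2)'=0$. Letting $\sigma_2$ tend to the point mass at $b(y_0)$ shows that $C'=0$, as a distribution, near $a(x_0)+b(y_0)$. ∎

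**Proof of Theorem 1(i).** Apply Lemma A2 at every tie, and use Proposition 1. This also proves the necessity in parts (ii) and (iii). ∎

**Proof of Theorem 2.** We first show that, for points outside $H$ and close to it, $d$ is the water distance of $\mathbb R^2\setminus H$. Shortest routes around $H$ between such points stay close to $H$, so they are limits of routes in $D$.

Conversely, consider an excursion of a route in $D$ into the interior of $H$. The segment joining its endpoints lies in $\partial H$. Otherwise both boundary arcs between these endpoints would contain an extreme point of $H$. Extreme points belong to $K$, so the excursion would disconnect $K$. Replacing each excursion by its segment does not lengthen the route, and this proves the claim.

Let $h$ be the support function of $H$, and put $n(\theta)=(\cos\theta,\sin\theta)$ and $\tau=n'$. For $x\notin H$, the angles with $x\cdot n(\theta)>h(\theta)$ form an interval $(\alpha(x),\beta(x))$ modulo $2\pi$. Its endpoints are locally Lipschitz in $x$. Define

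$$A(x)=-x\cdot\tau(\beta(x))-\int_0^{\beta(x)}h,\qquad B(x)=x\cdot\tau(\alpha(x))+\int_0^{\alpha(x)}h .$$

Since $x\cdot n=h$ at both endpoints, $\nabla A=-\tau(\beta)$ and $\nabla B=\tau(\alpha)$. Thus $(A,B)$ are $C^{1,1}$ coordinates wherever $\beta-\alpha<\pi$. Moreover,

$$2a(x):=A(x)+B(x)=\int_\alpha^\beta(x\cdot n-h)\,d\theta$$

is positive and tends to zero as $x$ approaches $H$.

Choose $x_0,y_0\in\partial H$ that are not corners and that bisect the perimeter. Their normals differ. For $x,y\notin H$ near them, the two angular intervals are short, and we may arrange $\beta(x)<\alpha(y)$ and $\beta(y)<\alpha(x)+2\pi$. The shortest route is then one of the two taut routes around $H$.

Each taut route consists of two tangent segments and a boundary arc. The arc between normals $\theta_1$ and $\theta_2$ has length $\int_{\theta_1}^{\theta_2}h+h'(\theta_2)-h'(\theta_1)$, with one-sided derivatives at flat sides. Adding the tangent segments gives the lengths $A(x)+B(y)$ and $A(y)+B(x)+P$. Hence

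$$d(x,y)=P/2+a(x)+a(y)-|u(x)-v(y)|,\qquad u=\tfrac12(A-B),\quad v=\tfrac12(A-B+P).$$

For small $t>0$, let $y_t$ be the point at distance $t$ from $y_0$ along the outer normal. Along the curve at distance $t$ from $H$, the function $u$ is strictly monotone near $x_0$. Also $u-v(y_t)$ changes sign there, as it does in the limit $t=0$. Its zero $x_t$ depends continuously on $t$. The distances $d(x_t,y_t)$ exceed $P/2$ and tend to $P/2$, so they fill an interval $(P/2,P/2+\varepsilon)$. Lemma A2 and continuity complete the proof. ∎

### A.3 Separating chords

Let $\mu$ be the invariant measure on lines, normalized so that the lines meeting a segment have measure equal to its length. Let $W$ be a closed simple polygon, or a closed wedge of angle less than $2\pi$, with water distance $d_W$.

For almost every line, each component $J$ of its intersection with $W$ divides $W$ into two parts. Let $s_J$ be the indicator of one part. A shortest route meets $J$ at most once, by uniqueness of shortest routes, and it does so exactly when $J$ separates its endpoints. Crofton's formula therefore gives

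$$d_W(x,y)=\int\sum_J\big(s_J(x)-s_J(y)\big)^2\,d\mu. \tag{A3}$$

**Proof of Theorem 3(i).** By (A3), $d$ is a squared Hilbert distance. By Schoenberg's theorem, $e^{-\lambda d}$ is positive definite for all $\lambda\ge0$. By Bernstein's theorem, completely monotone functions are mixtures of these exponentials. ∎

The construction below needs a stronger fact: a fixed part of the Euclidean distance can be subtracted from $d_W$.

**Lemma A3.** *Let $W$ be a wedge of angle less than $2\pi$, or the plane. On every subset of $W$ of water diameter at most $\rho$, and for all $\lambda>0$,*

$$\exp\{-\lambda(d_W(x,y)-|x-y|/3)\}\succeq e^{-9\lambda\rho}.$$

*Proof.* Almost every line that meets $W$ cuts it into two or three pieces. With three pieces, the middle one lies on one side of the line and the two outer ones lie on the other side.

Compare (A3) with Crofton's formula for $|x-y|$. The contribution of the line to $d_W-|x-y|/3$ is $0$ within a piece, $2/3$ between adjacent pieces, and $2$ between the outer pieces. Subtracting this contribution from $4/3$ gives the matrix

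$$\frac23\begin{pmatrix}2&1&-1\\1&2&1\\-1&1&2\end{pmatrix},$$

or its leading $2\times2$ block. The matrix has eigenvalues $0,2,2$.

All shortest routes between points of the subset lie in a disc of radius $2\rho$. Only lines meeting this disc contribute, and they have measure $2\pi\rho$. Since $8\pi/3<9$, integration gives $9\rho-d_W+|x-y|/3\succeq0$. Finally, $e^{\lambda K}\succeq1$ for every kernel $K\succeq0$, by the Schur product theorem. ∎

### A.4 Construction of valid functions

The plan is to build a positive definite kernel that depends only on $d$ near the diagonal, and then to absorb the remainder. Both steps use comparison with the Euclidean Matérn kernel

$$S(x,y)=\int_{\mathbb R^2}e^{i\xi\cdot(x-y)}(1+|\xi|^2)^{-9/8}\,d\xi .$$

**Lemma A4.** *Let $D$ be a polygonal sea, let $t_0>0$, and let $g$ be smooth and symmetric on $\mathbb R^2\times\mathbb R^2$. There is a constant $A$ such that*

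$$f(d)\,g\succeq-A\,\|f\|_{C^3}\,S$$

*for every smooth $f$ with $f=0$ on $[0,t_0]$ and $f'=0$ on $\mathcal T$. The norm is taken over the distances attained in $D$.*

*Proof. Step 1: the mixed derivative has no singular part.* Partition $D\times D$, off the diagonal, into finitely many smooth semialgebraic strata. We may assume that on each open stratum $d$ equals $|x-y|$, or one function $L_{pq}$ with $p,q$ seen by $x,y$.

On a three-dimensional stratum with normal $(n_x,n_y)$, the formulas from the two sides agree. Their gradients therefore differ by $\kappa(n_x,n_y)$ for a scalar function $\kappa$. We claim that

$$f'(d)\,\kappa\,n_x\otimes n_y=0. \tag{A4}$$

If one formula is $|x-y|$, then $\kappa=0$, because $L_{pq}\ge|x-y|$ everywhere. Suppose instead that the formulas are $L_{p_1q_1}$ and $L_{p_2q_2}$, and that $\kappa,n_x,n_y$ are all nonzero on an open piece of the stratum. Then $p_1\ne p_2$ and $q_1\ne q_2$.

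This piece is transversal to every hypersurface obtained by restricting $x$ alone, or $y$ alone, to a line. So pairs of generic points are dense in it. Near such a pair, $d$ is at most both formulas and equals one of them, so the pair is a tie. Thus $f'(d)=0$ on the piece, and (A4) follows.

Almost every line parallel to a $y$-axis meets the non-open strata only in finitely many transversal crossings of three-dimensional strata. At these crossings $n_y\ne0$, so $\nabla_xf(d)$ has no jump, by (A4). Hence the weak derivative $\nabla_y\nabla_xf(d)$ is the one computed on the open strata. On these, $\nabla_y\nabla_xd$ is either $0$ or $O(1/d)$.

*Step 2: a gain of regularity.* Put $F=f(d)g$. Each derivative $\partial_x^i\partial_y^jF$ with $|i|,|j|\le1$ is a finite sum of products of two factors. One is Lipschitz, with norm $O(\|f\|_{C^3})$. The other is a fixed bounded semialgebraic function, which we extend by zero outside $D\times D$.

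A bounded semialgebraic function with bounded support has bounded variation, since it has a uniformly bounded number of intervals of monotonicity on lines. Each derivative $Z=\partial_x^i\partial_y^jF$, extended by zero, therefore satisfies

$$\|Z(\cdot+z)-Z\|_2^2\le2\|Z\|_\infty\|Z\|_{BV}\,|z| .$$

It follows that $Z\in H^{1/4}(\mathbb R^4)\subset H^{1/8}(\mathbb R^2)\otimes H^{1/8}(\mathbb R^2)$, with norm $O(\|f\|_{C^3})$. Here $\otimes$ is the Hilbert tensor product.

*Step 3: extension.* On the Lipschitz domain $D$, a function belongs to $H^{9/8}$ exactly when it and its gradient belong to $H^{1/8}$. Applying this in each variable gives $F\in H^{9/8}(D)\otimes H^{9/8}(D)$. A Sobolev extension operator in each variable extends $F$ to a continuous function in $H^{9/8}(\mathbb R^2)\otimes H^{9/8}(\mathbb R^2)$, with norm $O(\|f\|_{C^3})$. By duality,

$$\Big|\sum c_ic_jF(x_i,x_j)\Big|\le A'\|f\|_{C^3}\Big\|\sum c_i\delta_{x_i}\Big\|_{H^{-9/8}}^2 .$$

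The last squared norm is a constant multiple of $\sum c_ic_jS(x_i,x_j)$. ∎

Fix $\delta>0$ so small that, for every disc $B$ of radius at most $\delta$, the distance $d$ on $B\cap D$ coincides with the water distance of a wedge or of the plane. Let $\phi$ be smooth, radial, positive on the open unit disc and zero elsewhere, with $\int\phi^2=1$. Put $\Phi=\phi*\phi$. Let $m$ be a smooth radial function with $0\le m\le1$, equal to $1$ for $|z|\le\delta/2$ and to $0$ for $|z|\ge\delta$.

**Lemma A5.** *There are $c,\lambda_0>0$ such that, for all $\lambda\ge\lambda_0$,*

$$e^{-\lambda d(x,y)}m(x-y)\succeq c\,\Phi(\lambda(x-y))\quad\text{on }D.$$

*Proof.* Put $G_\lambda=\exp\{-\lambda(d-|x-y|/3)\}$. For $r\le\delta$, write

$$\Phi\Big(\frac{x-y}r\Big)=r^{-2}\int\phi\Big(\frac{x-z}r\Big)\phi\Big(\frac{y-z}r\Big)dz .$$

For each $z$, apply Lemma A3 on $B(z,r)\cap D$, whose water diameter is at most $2Mr$. This gives, on all of $D$,

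$$G_\lambda\,\Phi\Big(\frac{x-y}r\Big)\succeq e^{-18M\lambda r}\,\Phi\Big(\frac{x-y}r\Big)\succeq0. \tag{A5}$$

Let $F(z)=e^{-|z|/3}-c_1\Phi(z)$. The Fourier transform of $e^{-|z|/3}$ is a positive multiple of $(1/9+|\xi|^2)^{-3/2}$. For small $c_1>0$ we therefore have $\hat F\asymp(1+|\xi|)^{-3}$ and $|\nabla\hat F|\lesssim(1+|\xi|)^{-3}$.

The function $\tilde m(z)=m(z)/\Phi(z/\delta)$, extended by zero, is smooth and even, with $\tilde m(0)=1$. The Fourier transform of $E_\lambda(z)=F(\lambda z)\tilde m(z)$ at the point $\lambda\xi$ is

$$\frac1{(2\pi\lambda)^2}\int\hat F(\xi-\eta/\lambda)\,\hat{\tilde m}(\eta)\,d\eta=\lambda^{-2}\Big(\hat F(\xi)+O\big(\lambda^{-1}(1+|\xi|)^{-3}\big)\Big).$$

Hence $E_\lambda$ is positive definite on $\mathbb R^2$ for large $\lambda$. For $\lambda\ge4/\delta$, we have $m=1$ on the support of $\Phi(\lambda\,\cdot)$, so

$$e^{-\lambda d}\,m(x-y)=G_\lambda\,\Phi\Big(\frac{x-y}\delta\Big)E_\lambda(x-y)+c_1G_\lambda\,\Phi(\lambda(x-y)).$$

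The first term is positive semidefinite by (A5) with $r=\delta$ and the Schur product theorem. By (A5) with $r=1/\lambda$, the second term dominates $c_1e^{-18M}\Phi(\lambda(x-y))$. ∎

**Proof of Theorem 1(iii).** Let $R\le\ell/2$, and take $\delta$ above so small that $M\delta\le R/2$. For $\Lambda\ge\max(\lambda_0,1)$, put

$$\Psi_\Lambda(t)=\int_\Lambda^\infty e^{-\lambda t}\lambda^{-5/4}\,d\lambda .$$

We integrate Lemma A5 against $\lambda^{-5/4}d\lambda$. The function $\hat\Phi$ is nonnegative, and it is bounded below by a positive constant on the unit disc. Restricting the integral to $\lambda\ge\Lambda+|\xi|$ gives

$$\int_\Lambda^\infty\lambda^{-2}\hat\Phi(\xi/\lambda)\,\lambda^{-5/4}d\lambda\gtrsim(\Lambda+|\xi|)^{-9/4}\gtrsim\Lambda^{-9/4}(1+|\xi|^2)^{-9/8}.$$

Therefore $\Psi_\Lambda(d)\,m(x-y)\succeq c_2\Lambda^{-9/4}S$, with $c_2>0$ independent of $\Lambda$.

Let $\eta$ be smooth and non-increasing, equal to $1$ on $[0,R/2]$, positive on $[0,R)$ and zero on $[R,\infty)$. Set $C_0=\Psi_\Lambda\eta$. This function is continuous, strictly decreasing on $[0,R]$ and zero afterwards.

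Let $\zeta$ be smooth, equal to $0$ on $[0,\delta/4]$ and to $1$ on $[\delta/2,\infty)$. Where $m(x-y)\ne0$ we have $\eta(d)=1$, and where $m(x-y)\ne1$ we have $\zeta(d)=1$. Hence

$$C_0(d)=\Psi_\Lambda(d)\,m(x-y)+(\Psi_\Lambda\eta\zeta)(d)\,\big(1-m(x-y)\big).$$

The function $\Psi_\Lambda\eta\zeta$ vanishes on $[\ell/2,\infty)$, which contains $\mathcal T$. Its $C^3$ norm is $O(e^{-\Lambda\delta/8})$. Lemma A4 gives

$$C_0(d)\succeq\big(c_2\Lambda^{-9/4}-A_1e^{-\Lambda\delta/8}\big)S. \tag{A6}$$

The coefficient is positive for large $\Lambda$, so $C_0$ is valid. ∎

**Proof of Theorem 1(ii).** Suppose that $f'=0$ on $\mathcal T$. Multiplying $f$ by a cutoff gives a smooth function $f_1$ that vanishes near $0$ and equals $f$ on $[R,\infty)$. Then $f_1'=0$ on $\mathcal T$. By Lemma A4 and (A6), $f_1+kC_0$ is valid for large $k$, and it equals $f$ on $[R,\infty)$. ∎

### A.5 The obstruction at a headland

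Fix a smooth function $w\ge0$, not identically zero, with compact support in $(1,2)$. Put $\psi(t)=\int w(\lambda)e^{i\lambda t}d\lambda$. This is a Schwartz function whose moments all vanish, while

$$\int_0^\infty t^2\psi(t)\,dt=-2i\int w(\lambda)\lambda^{-3}d\lambda\ne0. \tag{A7}$$

We use the following consequence. If $\beta$ is smooth with compact support, and $\varphi$ is smooth with no critical point where $|\varphi|\le c$, then for every $N$

$$\int\beta\,\psi(\tau\varphi)=O\big((1+\tau)^{-N}\big),\qquad\tau\ge0. \tag{A8}$$

Indeed, the region $|\varphi|\ge c/2$ is controlled by the decay of $\psi$. On the rest, take $\varphi$ as a coordinate and use Taylor's formula and the vanishing moments. The bound is uniform if $c$, the lower bound for the gradient, the support of $\beta$ and the bounds on all derivatives are fixed.

**Lemma A6.** *Let $u$ be smooth near $x_0\in\mathbb R^n$, $n\ge2$, with $\nabla u(x_0)\ne0$. Let $\chi$ be real, smooth and supported sufficiently near $x_0$. For continuous $C$, put*

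$$V(\Lambda)=\iint C(|x-y|)\,\chi(x)\chi(y)\,\psi\big(\Lambda(u(x)-u(y))\big)\,dx\,dy .$$

*Then $V(\Lambda)=o(\Lambda^{-n})$. If $C(0)-C(t)=o(t)$, then $V(\Lambda)=o(\Lambda^{-n-1})$.*

*Proof.* By (A8), the constant $C(0)$ contributes $O(\Lambda^{-N})$. In the remaining integral put $y=x+r\omega$, with $\omega$ on the unit sphere, and let $\varphi(\omega)=(u(x)-u(x+r\omega))/r$.

The derivatives of $\varphi$ are bounded uniformly in $x$ and $r$. On a small patch, $\varphi$ is $C^1$-close to $-\nabla u(x_0)\cdot\omega$, which has no critical points near its zero set. Applying (A8) on the sphere with $\tau=\Lambda r$ gives, for a fixed $r_1$,

$$|V(\Lambda)|\lesssim\Lambda^{-N}+\int_0^{r_1}|C(r)-C(0)|\,r^{n-1}(1+\Lambda r)^{-N}dr .$$

Both claims follow by substituting $r=s/\Lambda$ and using dominated convergence. ∎

**Lemma A7.** *Suppose that, for a ball $B$ centered at the origin, one component of $B\cap D$ is $B\cap(W\times\mathbb R^{n-2})$, where $W$ is an open wedge with apex $0$ and angle in $(\pi,2\pi)$. Let $C$ be valid. If $n\ge3$, or if $n=2$ and $C(0)-C(t)=o(t)$, then $C$ is constant.*

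*Proof.* Use cylindrical coordinates $x=(r,\theta,z)$ and $y=(s,\theta',z')$. For small $r_0$, choose $x_0=(r_0,\theta_0,0)$ and $y_0=(r_0,\theta_0+\pi,0)$ in the wedge. Put $t=\theta+\pi-\theta'$. Near $(x_0,y_0)$, we have $d=d_-$ for $t\le0$ and $d=d_+$ for $t\ge0$, where

$$d_-^2=(r+s)^2+|z-z'|^2,\qquad d_+^2=d_-^2-2rs(1-\cos t).$$

Both functions are smooth, and $d_+-d_-=t^2g$ with $g$ smooth and negative.

Let $\chi_1,\chi_2$ be real smooth functions supported near $x_0,y_0$. Define

$$X(\Lambda)=\iint C(d)\,\chi_1(x)\chi_2(y)\,\psi(\Lambda t)\,dx\,dy .$$

Apply (A1) to $\chi_1e^{i\Lambda\lambda(\theta+\pi)}$ and $\chi_2e^{i\Lambda\lambda\theta'}$, and integrate against $w(\lambda)\,d\lambda$. Under either hypothesis, Lemma A6 gives $X(\Lambda)=o(\Lambda^{-3})$.

The maps $(t,d_\pm)$ are submersions. The images of $\chi_1\chi_2\,dx\,dy$ under them therefore have smooth compactly supported densities $m_\pm(t,\rho)$. Write $dx\,dy=d\sigma_t\,dt$, and let $e(\rho)$ be the density of the image of $g\chi_1\chi_2\,d\sigma_0$ under $d$. For every smooth $\Theta$,

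$$\int\Theta\,(m_+-m_-)\,d\rho=\int\big(\Theta(d_+)-\Theta(d_-)\big)\chi_1\chi_2\,d\sigma_t=t^2\int\Theta'e\,d\rho+O(t^3).$$

This identifies the Taylor coefficients of $m_+-m_-$ at $t=0$. Thus $m_+-m_-=-t^2e'(\rho)+O(t^3)$, uniformly in $\rho$. Now

$$X(\Lambda)=\int_{\mathbb R}\psi(\Lambda t)\int C\,m_-\,d\rho\,dt+\int_0^\infty\psi(\Lambda t)\int C\,(m_+-m_-)\,d\rho\,dt .$$

The first term is $O(\Lambda^{-N})$ by (A8). Hence

$$\Lambda^3X(\Lambda)\longrightarrow-\int Ce'\,d\rho\int_0^\infty t^2\psi(t)\,dt,$$

and (A7) forces $\int Ce'=0$.

Sums of products $\chi_1(x)\chi_2(y)$ are dense among test functions near $(x_0,y_0)$. Since $g\ne0$ and $d$ is a submersion on $\{t=0\}$, every test function $e$ supported near $2r_0$ arises from such a test function. So $C$ is constant near $2r_0$.

As $r_0$ is arbitrary, $C=C(0)$ on an interval $[0,\varepsilon)$. A Hilbert space embedding of $D$ with inner products $C(d)$ is then locally constant. Since $D$ is connected, it is constant, and so is $C$. ∎

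**Proof of Theorem 3(ii).** A non-convex polygonal sea has a vertex with interior angle in $(\pi,2\pi)$, so Lemma A7 applies. ∎

**Proof of Theorem 4.** If $D$ is convex, then $d$ is Euclidean and $e^{-t}$ is valid. Otherwise we find the wedge required by Lemma A7.

Consider the arrangement of the facet hyperplanes of the polytopes defining $D$. Since $\overline D$ is not convex, an open set of pairs $x,y\in D$ have $[x,y]\not\subset\overline D$. Choose such a pair and a polygonal route $y(\tau)$ in $D$ from $x$ to $y$, in general position. Then $x$ lies on no hyperplane, and the segments $[x,y(\tau)]$ avoid all flats of codimension at least three.

The first of these segments to meet $\partial D$ does so at a point $z$ in its relative interior. If $z$ lay on only one hyperplane, the segment would cross the boundary transversally, and so would earlier segments. Hence, near $z$, the domain is the product of a planar cone with $\mathbb R^{n-2}$.

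The segment projects to a line through the apex, which lies on no boundary ray. A sequence of earlier segments passes on one side of the apex. The cone therefore contains a closed half-plane minus the apex, so one of its components has angle greater than $\pi$. This angle is less than $2\pi$, because $z$ is not in the interior of $\overline D$. Lemma A7 completes the proof. ∎

### A.6 Finite sets of stations

**Proof of Proposition 2.** (i) Spreading a violating configuration over small discs gives a real continuous $f$ with compact support and $Q(f,f)<0$. With $c_i=f(x_i)$, we have $N^{-2}c^\top\Sigma_Nc\to Q(f,f)/|D|^2$, while $\|c\|^2\le N\|f\|_\infty^2$. The Rayleigh quotient gives the claim.

(ii) By Lemma A5, $e^{-d/\theta}m(x-y)$ is positive semidefinite for $\theta\le1/\lambda_0$. It differs from $e^{-d/\theta}$ by at most $e^{-\delta/(2\theta)}$ at every pair of sites. The two $N\times N$ matrices therefore differ by at most $Ne^{-\delta/(2\theta)}$ in operator norm. ∎
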